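\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{Theo}{Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\li}{li}

\begin{document}
\baselineskip=17pt
\title{A short proof of the linear independence of some factorial series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC-Index: 11J72\\[3mm]

This note gives a short proof of a theorem of Schlage-Puchta, using
only the pigeonhole principle, finite differences, and the prime number
theorem with remainder. Let $p_1<p_2<\dots$ be the primes.
\begin{Theo}
\label{thm:primes}
For integers $k\geq 0$ put
\[
S_k=\sum_{n\geq 1}\frac{p_n^k}{n!}.
\]
Then $1, S_0, S_1, S_2, \ldots$ are linearly independent over $\Q$.
\end{Theo}
Erd\H os \cite{Erd} announced the irrationality of each $S_k$, and
published the case $k=1$. The full statement is \cite[Theorem~3]{SP},
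and we know of no other proof of it. The argument in \cite{SP} subjects
the tails of the series to a recursive elimination, whose coefficients
are polynomials in consecutive prime gaps. An algebraic lemma shows that
one of these polynomials survives, Selberg's sieve shows that it rarely
vanishes at the actual gaps, and a contradiction is then drawn from the
prime number theorem with remainder, the Erd\H os--Tur\'an inequality and
van der Corput's estimate.

Of these ingredients we keep only the prime number theorem. We restrict
attention to those $n$ for which the $k$ gaps following $p_n$ have one
fixed pattern, so that the tails are close to the values of a single
rational function at the points $(n,p_n)$. Among these points there are
many translates of one $k$-dimensional cube, and the alternating sum of
the tails over such a cube is an integer which is close to
\[
\frac{k!}{n}\prod_{i=1}^k\Big(b_i-a_i\frac{p_n}{n}\Big),
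\]
where the $(a_i,b_i)$ are the edges of the cube. Since this expression
comes already factored, it is easy to see that it is usually too small to
approximate a non-zero integer, and too large to approximate zero.

The passage to the tails is Fourier's, and the idea of looking for a
contradiction in the behaviour of $p_n/n$ is taken from \cite{Erd, SP}.
For smooth numerators, taking higher differences of the tails is an
established method, see Han\v cl and Tijdeman \cite{HT}. The cubes are
found by the argument of Hilbert \cite{Hil}, in the density form due to
Szemer\'edi \cite{Sz}. In a different problem, Seki \cite{Seki} also fixes
a pattern of prime gaps and then forms an integer which is forced to
vanish. The prime number theorem with remainder is used in \cite{KMPS}
to bound the number of points $(n,p_n)$ on a line, and
Lemma~\ref{lem:slope} below is an easy statement of the same kind.

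The other result of \cite{SP} on factorial series, Theorem~1 of that
paper, does not require exponential sums either.
\begin{Theo}
\label{thm:powers}
The numbers $1$, $e$ and $U_\lambda=\sum_{n\geq 0}[n^\lambda]/n!$, where
$\lambda$ runs over $(0,\infty)\setminus\Z$, are linearly independent
over $\Q$.
\end{Theo}
Here ordinary differences suffice. We include the few lines needed, but
they follow the method of \cite{HT}, and we claim no novelty for them.

Apart from the irrationality of $e$, the only result we quote is the
following, see \cite[Theorem~6.9]{MV}. We write $\li x=\int_2^x dt/\log t$.
\begin{lem}[Prime number theorem]
\label{lem:PNT}
For every fixed $A>0$ we have $\pi(x)=\li x+\mathcal{O}(x/\log^A x)$.
In particular, $p_n\sim n\log n$.
\end{lem}
We use no property of the primes except that they form a strictly
increasing sequence of positive integers with this counting function.
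The proof therefore applies also to the sequence $[\li^{-1}(n)]$, which
has bounded second differences, so that the analogue of the sieve result
\cite[Lemma~4]{SP} is false for it.

Two lemmas prepare the proof of Theorem~\ref{thm:primes}. From now on $N$
is a sufficiently large integer and $L=\log N$. Implied constants never
depend on $N$, $n$ or $m$.
\begin{lem}
\label{lem:slope}
Fix $C>0$. If $N\leq m<n\leq 2N$ and $n-m\geq N/L^C$, then
\[
\frac{p_n}{n}-\frac{p_m}{m}\gg L^{-C-3}.
\]
\end{lem}
\begin{proof}
Put $g(x)=(\li x)/x$. Partial integration gives
\[
-g'(x)=\frac{\li x-x/\log x}{x^2}\sim\frac{1}{x\log^2x},
\]
so $-g'\gg 1/(NL^3)$ on $[p_N,p_{2N}]$. As $p_n-p_m\geq n-m\geq N/L^C$,
Lemma~\ref{lem:PNT} with $A=C+4$ yields
\[
\frac{m}{p_m}-\frac{n}{p_n}=g(p_m)-g(p_n)+\mathcal{O}(L^{-C-4})\gg L^{-C-3}.
\]
Now multiply by $p_mp_n/(mn)\geq 1$.
\end{proof}

\begin{lem}
\label{lem:cube}
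For each $k\geq 1$ there is a constant $C$ such that, for all large $N$,
there exist integers $h_0,\ldots,h_k\in[0,L^2]$ and integer vectors
$v_1,\ldots,v_k\in[1,L^C]^2$ with the following property. If
\[
\Gamma=\{(n,p_n): N\leq n\leq 2N,\ p_{n+j}=p_n+h_j\text{ for }0\leq j\leq k\},
\]
then at least $N/L^C$ points $w\in\Gamma$ satisfy
\begin{equation}
\label{eq:cube}
w+\sum_{i\in I}v_i\in\Gamma\qquad\text{for all }I\subseteq\{1,\ldots,k\}.
\end{equation}
\end{lem}
The $v_i$ are not required to be distinct.
\begin{proof}
Since $\sum_{n=N}^{2N}(p_{n+k}-p_n)\leq kp_{2N+k}\ll NL$, at least $N/2$
indices $n\in[N,2N]$ satisfy $p_{n+k}-p_n\leq L^2$. For these $n$ the tuple
$(p_{n+j}-p_n)_{j=0}^k$ takes at most $L^{2k}$ values. Choosing the most
frequent one as $(h_j)$, we get $|\Gamma|\geq N/L^{2k+1}$.

Now let $\Gamma'\subseteq\Gamma$ have at least $N/L^B$ points, where $B$ is
fixed, and list them from left to right. The differences $(a,b)$ of
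neighbouring points satisfy $1\leq a\leq b$, and the sum of all the $b$ is at
most $p_{2N}\ll NL$. Hence only $\mathcal{O}(N/L^{B+1})$ of these
differences have $b>L^{B+2}$. The others number at least $N/(2L^B)$, and
take at most $L^{2B+4}$ values. So there is an integer vector
$v\in[1,L^{B+2}]^2$ with
\[
|\Gamma'\cap(\Gamma'-v)|\geq N/L^{3B+5}.
\]
Apply this $k$ times, putting $\Gamma_0=\Gamma$ and
$\Gamma_i=\Gamma_{i-1}\cap(\Gamma_{i-1}-v_i)$. Every $w\in\Gamma_k$
satisfies (\ref{eq:cube}), and all exponents of $L$ which occur depend
only on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}.]
If the theorem is false, then $\sum_{\nu\geq1}P(p_\nu)/\nu!$ is rational for
some non-zero $P\in\Z[X]$. Let $cX^k$ be the leading term of $P$. As
$S_0=e-1$ is irrational, we have $k\geq 1$. For all large $n$ the tail
\[
T_n=(n-1)!\sum_{\nu\geq n}\frac{P(p_\nu)}{\nu!}
=\sum_{j\geq 0}\frac{P(p_{n+j})}{n(n+1)\cdots(n+j)}
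\]
is an integer. Take $C$, $h_j$, $v_i=(a_i,b_i)$ and $\Gamma$ from
Lemma~\ref{lem:cube}, and put
\[
G(x,y)=\sum_{j=0}^k\frac{P(y+h_j)}{x(x+1)\cdots(x+j)}.
\]
Since $P(p_\nu)\ll\nu^{k+1/2}$, the terms of $T_n$ with $j>k$ are majorized
by a geometric series with ratio $1/2$ and first term
$\mathcal{O}(n^{-3/2})$. Thus
\begin{equation}
\label{eq:tail}
G(n,p_n)=T_n+\mathcal{O}(N^{-3/2})\qquad\text{for all }(n,p_n)\in\Gamma.
\end{equation}

Fix a point $w=(n,p_n)$ satisfying (\ref{eq:cube}), and write $u=p_n/n$,
so that $u\ll L$. For a function $F(x,y)$ which is smooth in $x>0$, let
\begin{equation}
\label{eq:Delta}
\begin{split}
\Delta F&=\sum_{I\subseteq\{1,\ldots,k\}}(-1)^{k-|I|}
F\Big(w+\sum_{i\in I}v_i\Big)\\
&=\int_{[0,1]^k}(D_1\cdots D_kF)\Big(w+\sum_{i=1}^kt_iv_i\Big)\,dt_1\cdots dt_k,
\end{split}
\end{equation}
where $D_i=a_i\partial_x+b_i\partial_y$; the second equality is the
fundamental theorem of calculus, applied $k$ times. All points occurring
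here lie in the rectangle $[N,2N]\times[p_N,p_{2N}]$. We compute
$\Delta G$ from the decomposition
\[
G=c\,\frac{(y-ux)^k}{x}+c\,\frac{y^k-(y-ux)^k}{x}+\Big(G-c\,\frac{y^k}{x}\Big).
\]

The linear form $y-ux$ vanishes at $w$, so both $y-ux$ and $x-n$ are
$\mathcal{O}(L^{C+1})$ at the points (\ref{eq:cube}). In the first term we may
therefore replace the denominator $x$ by $n$, with an error
$\mathcal{O}(L^{(C+1)(k+1)}N^{-2})$, and (\ref{eq:Delta}) gives
$\Delta\big((y-ux)^k\big)=k!\prod_{i=1}^k(b_i-ua_i)$.

The second term is a polynomial in $x,y$ of degree less than $k$, and is
annihilated by $\Delta$.

The third term is a linear combination, with coefficients
$\mathcal{O}(L^{2k})$, of the functions $y^s/\big(x(x+1)\cdots(x+j)\big)$, where
$0\leq s,j\leq k$ and $(s,j)\neq(k,0)$. On our rectangle the partial
derivatives of order $k$ of such a function are
$\ll L^kN^{s-j-1-k}\leq L^kN^{-2}$. By (\ref{eq:Delta}) this term contributes
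$\mathcal{O}(L^{(C+3)k}N^{-2})$.

Altogether we have
\begin{equation}
\label{eq:product}
\Delta G=\frac{c\,k!}{n}\prod_{i=1}^k(b_i-ua_i)+\mathcal{O}(N^{-3/2}),
\end{equation}
and in particular $\Delta G\ll L^{(C+1)k}/N=o(1)$. On the other hand, by
(\ref{eq:cube}) and (\ref{eq:tail}), $\Delta G$ differs from an integer by
$\mathcal{O}(N^{-3/2})$. This integer must be $0$, and so
(\ref{eq:product}) gives $\prod_{i=1}^k|b_i-ua_i|\ll N^{-1/2}$. As
$a_i\geq1$, we conclude that
\[
\Big|\frac{p_n}{n}-\frac{b_i}{a_i}\Big|\ll N^{-1/(2k)}
\qquad\text{for some }i\in\{1,\ldots,k\}.
\]

The fractions $b_i/a_i$ do not depend on $w$. Letting $w$ vary, we find that
one of them serves for at least $N/(kL^C)$ indices in $[N,2N]$. If $m$ is the
least and $n$ the greatest of these indices, then $n-m\geq N/L^{C+1}$, and
Lemma~\ref{lem:slope} implies
\[
L^{-C-4}\ll\frac{p_n}{n}-\frac{p_m}{m}\ll N^{-1/(2k)},
\]
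which is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}.]
Suppose that $c_0e+c_1U_{\lambda_1}+\dots+c_rU_{\lambda_r}$ is rational, where
the $c_i$ are integers, not all zero, and $0<\lambda_1<\dots<\lambda_r$ are
not integers. As $e$ is irrational, we may assume that $r\geq1$ and
$c_r\neq0$. Put $\lambda=\lambda_r$, $k=[\lambda]$,
$f(x)=c_0+\sum_{i=1}^rc_ix^{\lambda_i}$, and
\[
T_n=(n-1)!\sum_{\nu\geq n}\frac{c_0+\sum_{i=1}^rc_i[\nu^{\lambda_i}]}{\nu!},
\qquad
G(x)=\sum_{j=0}^k\frac{f(x+j)}{x(x+1)\cdots(x+j)}.
\]
For large $n$ the number $T_n$ is an integer. Removing the brackets and the
terms with $\nu>n+k$, we get $T_n=G(n)+\mathcal{O}(1/n)$. For large $x$ the
function $G$ is a finite sum of powers of $x$ times convergent power
series in $1/x$, and its leading term is $c_rx^{\lambda-1}$. Termwise
differentiation gives
\[
G^{(k)}(x)\sim\gamma x^{\lambda-k-1},\qquad
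\gamma=c_r\prod_{j=1}^k(\lambda-j)\neq0.
\]
The $k$-th forward difference of $T_n$ equals $G^{(k)}(\xi)+\mathcal{O}(1/n)$
for some $\xi\in[n,n+k]$. Since $-1<\lambda-k-1<0$, these differences are
non-zero for large $n$ and tend to $0$, which is impossible for integers.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Erd} P. Erd\H os, Sur certaines s\'eries \`a valeur irrationnelle,
\emph{Enseign. Math. (2)} \textbf{4} (1958), 93--100.
\bibitem{HT} J. Han\v cl, R. Tijdeman, On the irrationality of factorial
series, \emph{Acta Arith.} \textbf{118} (2005), 383--401.
\bibitem{Hil} D. Hilbert, \"Uber die Irreducibilit\"at ganzer rationaler
Functionen mit ganzzahligen Coefficienten, \emph{J. Reine Angew. Math.}
\textbf{110} (1892), 104--129.
\bibitem{KMPS} S. D. Kominers, R. Mrazovi\'c, C. Pomerance, P. Sol\'e,
Lines in the prime number graph, arXiv:2605.22752.
\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \emph{Multiplicative Number
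Theory I. Classical Theory}, Cambridge University Press, 2007.
\bibitem{SP} J.-C. Schlage-Puchta, The irrationality of some number
theoretical series, \emph{Acta Arith.} \textbf{126} (2007), 295--303;
arXiv:1105.1451.
\bibitem{Seki} S. Seki, On the $\mathcal{A}$-transcendence of a
Champernowne-type constant, arXiv:2607.19337.
\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no four elements
in arithmetic progression, \emph{Acta Math. Acad. Sci. Hungar.}
\textbf{20} (1969), 89--104.
\end{thebibliography}
\end{document}
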